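\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Abelian varieties as automorphism groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Lombardo--Maffei theorem on complex abelian varieties that occur as
automorphism groups of smooth projective varieties, with examples in every possible dimension.
\end{abstract}

\section{Introduction}

Let $A$ be a complex abelian variety, and write $\Aut_0(A)$ for the group of its automorphisms that
respect the group law. Lombardo and Maffei \cite{LM} proved that $A$ is the automorphism group of a
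smooth projective variety $Y$ exactly when $\Aut_0(A)$ is finite, and that one can then take
$\dim Y=\dim A+2$. This note contains short proofs of the necessity of this condition (Theorem
\ref{thm:infinite}) and of its sufficiency (Theorem \ref{thm:finite}). We obtain $\dim Y=\dim A+d$
for every $d\geq 1$, and no smaller dimension is possible. We assume throughout that $A\neq 0$: for
$A=0$ one only needs a smooth projective variety without nontrivial automorphisms, and these are
well known to exist in every dimension \cite{Poo}.

The example in \cite{LM} is a quotient $(S\times A)/G$, where $S$ is a surface whose full
automorphism group is a cyclic group $G$ acting freely. The proof requires the computation of
$\Aut(S)$ and an induction on the simple factors of $A$. Two later proofs also cover other ground
fields, which we do not consider. Blanc and Brion \cite{BB} take for $S$ a blow-up of
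$(\PP^1)^{2\dim A}$, and find $\Aut(S)$ by studying its cone of curves. Florence \cite{Flo} embeds $A$
in a larger abelian variety, built from auxiliary simple ones, and blows up a subvariety with
stabilizer $A$.

We keep the quotient $(S\times A)/G$, but we let $G$ act on $S$ \emph{with fixed points}, in such a
way that $S/G=(\PP^1)^d$. The orders of the stabilizers then label the points $0,1,\infty$ of each
factor, and only the identity can preserve these labels. As a result $\Aut(S)$ never has to be
computed. Apart from standard facts on covers of curves and quotients by finite groups, we use only
Weil's extension theorem: \emph{a rational map from a smooth variety to an abelian variety is a
morphism} \cite[Theorem 3.1]{Mil}. Varieties are irreducible, and actions of $A$ are algebraic and
written $(a,x)\mapsto a+x$.

\medskip

\textbf{Acknowledgments.} The form of the quotient, the use of a base with no nonconstant maps to
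$A$, and the automorphisms in Section \ref{sec:infinite} come from \cite{LM}. The idea of detecting
$\Aut_0(A)$ on a finite subgroup of $A$ is in \cite{BB,Flo}, and vector fields on such a quotient are
computed in \cite{BB}. Lemma \ref{lem:trace} is a case of the Nishi--Matsumura theorem (see
\cite{Bri1}), which we prove by a classical summation argument (cf.\ \cite[Theorem 14]{Ros}). The
description of automorphisms of a torsor by maps to the structure group is standard
\cite[Lemma 4.1]{Bri2}. For $\dim A=d=1$ our examples are isotrivial elliptic surfaces of a familiar
kind; see for instance \cite{FM}.

\section{The case of an infinite automorphism group}\label{sec:infinite}

We begin with the obstruction.

\begin{theorem}\label{thm:infinite}
Suppose that $A$ acts faithfully on a smooth projective variety $X$. If $\Aut_0(A)$ is infinite, then
$A$ is a proper subgroup of $\Aut(X)$.
\end{theorem}

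The extra automorphisms will be written down using the following map.

\begin{lemma}\label{lem:trace}
If $A$ acts faithfully on a smooth projective variety $X$, then some point of $X$ has trivial
stabilizer, and there are an integer $n\geq 1$ and a morphism $f:X\to A$ such that
\[
f(b+x)=nb+f(x)\qquad\text{for all } b\in A,\ x\in X.
\]
\end{lemma}

\begin{proof}
The fixed loci of the nonzero torsion points of $A$ are countably many proper closed subsets of $X$,
so some point $x_0$ lies in none of them. Its stabilizer is a torsion-free closed subgroup of $A$,
hence is trivial. Cut $X$ with $\dim A$ general hyperplanes through $x_0$, and let $Z$ be the
component of the intersection containing $x_0$. Then $Z$ is smooth at $x_0$, with tangent space
complementary to that of the orbit, so the map
\[
m:A\times Z\to X,\qquad (a,z)\mapsto a+z
\]
is étale at $(0,x_0)$. It is therefore finite étale, of some degree $n\geq1$, over a dense open set
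$U\subset X$. For $x\in U$ put
\[
f(x)=\sum_{(a,z)\in m^{-1}(x)}a.
\]
On a Galois étale cover of $U$ that splits $m$, this is a Galois-invariant sum of $n$ morphisms. So
$f$ is a morphism on $U$, and by Weil's theorem it extends to $X$. The map $(a,z)\mapsto(a+b,z)$ is a
bijection from $m^{-1}(x)$ to $m^{-1}(b+x)$. This gives the required identity when $x$ and $b+x$ lie
in $U$, and hence on all of $A\times X$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Take $n$ and $f$ as in the lemma. The subgroup $\Gamma\subset\Aut_0(A)$ that acts trivially on the
$n$-torsion of $A$ has finite index, so it is infinite. Each $u\in\Gamma$ can be written as
$u=1+nw_u$ for a unique endomorphism $w_u$ of $A$, and $w_{uv}=uw_v+w_u$ because
$uv-1=u(v-1)+(u-1)$. Define $\varphi_u:X\to X$ by $\varphi_u(x)=w_u(f(x))+x$. Then
\begin{equation}\label{eq:twist}
\varphi_u(a+x)=nw_u(a)+w_u(f(x))+a+x=u(a)+\varphi_u(x).
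\end{equation}
Taking $a=w_v(f(x))$ gives $\varphi_u\varphi_v=\varphi_{uv}$. Since $\varphi_1$ is the identity, each
$\varphi_u$ is an automorphism. If $u\neq1$, then \eqref{eq:twist} and faithfulness show that
$\varphi_u$ does not commute with $A$, so it does not belong to $A$.
\end{proof}

\section{The case of a finite automorphism group}

For the rest of the note $\Aut_0(A)$ is finite and $d\geq 1$ is a fixed integer. Write $A=V/\Lambda$,
so that $\Aut_0(A)$ is the group of $\CC$-linear automorphisms $u$ of $V$ with $u(\Lambda)=\Lambda$.
Finiteness is used only in the next lemma.

\begin{lemma}\label{lem:point}
For every sufficiently large integer $N$, there is a point $P\in A$ of order $N$ that is fixed by no
nontrivial element of $\Aut_0(A)$.
\end{lemma}

\begin{proof}
The vector space $\Lambda\otimes\mathbb{Q}$ is not a finite union of proper subspaces, so there is a
primitive vector $\lambda\in\Lambda$ with $u(\lambda)\neq\lambda$ for all $u\neq1$. For large $N$, none
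of the finitely many nonzero vectors $u(\lambda)-\lambda$ lies in $N\Lambda$. Take for $P$ the class
of $\lambda/N$.
\end{proof}

\subsection{Construction of the variety}

Choose $2d$ distinct odd primes $p_1,q_1,\dots,p_d,q_d$ whose product $N$ is large enough for Lemma
\ref{lem:point}, and let $P$ be the point that it provides.

\subsubsection{A cyclic cover $S\to(\PP^1)^d$}

Let $C_i\to\PP^1$ be the cover of smooth projective curves given by the field extension
\[
\CC(t)\subset\CC\bigl(t^{1/p_i},(1-t)^{1/q_i}\bigr);
\]
thus $C_i$ is the smooth projective model of $x^{p_i}+y^{q_i}=1$. The two radicals define cyclic
covers of coprime degrees, totally ramified over $\{0,\infty\}$ and $\{1,\infty\}$ respectively and
unramified elsewhere. Hence $C_i\to\PP^1$ is Galois with cyclic group $G_i$ of order $p_iq_i$, and
its ramification index $e_i(t)$ over $t\in\PP^1$ is
\[
e_i(0)=p_i,\qquad e_i(1)=q_i,\qquad e_i(\infty)=p_iq_i,\qquad e_i(t)=1\ \text{ otherwise}.
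\]
By the Riemann--Hurwitz formula, $C_i$ has genus $(p_i-1)(q_i-1)/2\geq2$. Set
\[
S=C_1\times\dots\times C_d,\qquad G=G_1\times\dots\times G_d,\qquad X=S/G=(\PP^1)^d.
\]
If $s\in S$ lies over $t=(t_1,\dots,t_d)\in X$, its stabilizer $G_s$ has order
$e(t):=e_1(t_1)\cdots e_d(t_d)$.

\begin{lemma}\label{lem:rigid}
The only automorphism $\alpha$ of $X$ with $e\circ\alpha=e$ is the identity.
\end{lemma}

\begin{proof}
The irreducible components of the locus $\{e>1\}$ are the $3d$ divisors $\{t_i=0\}$, $\{t_i=1\}$,
$\{t_i=\infty\}$. The values of $e$ at their general points are the $3d$ distinct numbers $p_i$, $q_i$,
$p_iq_i$, so $\alpha$ preserves each component. The rational functions $t_i\circ\alpha$ and $t_i$
therefore have the same divisor, and both equal $1$ on $\{t_i=1\}$. Hence they coincide.
\end{proof}

\subsubsection{The fibration $Y\to X$}

\begin{definition}
The group $G$ is cyclic of order $N$; identify it with the subgroup of $A$ generated by $P$. Let
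\[
Y=(S\times A)/G,\qquad\text{where}\quad g\cdot(s,a)=(gs,a-g).
\]
Write $[s,a]$ for the class of $(s,a)$. Let $A$ act on $Y$ by $b+[s,a]=[s,a+b]$, and let
$\pi:Y\to X$ be the map induced by the first projection.
\end{definition}

The action of $G$ on $S\times A$ is free, because it is free on the second factor. So $S\times A\to Y$
is étale, and $Y$ is a smooth projective variety of dimension $\dim A+d$. Put
$X^\circ=(\PP^1\setminus\{0,1,\infty\})^d$ and $Y^\circ=\pi^{-1}(X^\circ)$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item The stabilizer in $A$ of a point $y\in Y$ is a subgroup of $G$ of order $e(\pi(y))$. In
particular $A$ acts faithfully, and $P$ fixes every point over $(\infty,\dots,\infty)$.
\item Every $A$-invariant morphism from $Y$ to a variety factors uniquely through $\pi$.
\item The map $Y^\circ\to X^\circ$ is an $A$-torsor; in particular, $(a,y)\mapsto(a+y,y)$ is an
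isomorphism $A\times Y^\circ\to Y^\circ\times_{X^\circ}Y^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[s,a+b]=[s,a]$ if and only if $b\in G_s$, which gives (1). An $A$-invariant morphism on $Y$
is the same as a $G$-invariant morphism on $S\times A$ that does not depend on the second variable,
that is, a morphism on $S/G$. This gives (2). For (3), the preimage $S^\circ\subset S$ of $X^\circ$ is
an étale Galois cover of $X^\circ$ with group $G$, so the pullback of $Y^\circ$ to $S^\circ$ is the
trivial torsor $S^\circ\times A$.
\end{proof}

\subsection{Computation of $\Aut(Y)$}

\begin{theorem}\label{thm:finite}
The action of $A$ on $Y$ gives an isomorphism $A\cong\Aut(Y)$.
\end{theorem}

\begin{proof}
The action is faithful, so it remains to show that every $\varphi\in\Aut(Y)$ lies in $A$.

\medskip

\emph{Step 1: $\varphi$ normalizes $A$.}
A global vector field on a product of smooth projective varieties is a sum of vector fields on the
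factors, and a curve of genus at least $2$ has no nonzero ones. So the vector fields on $S\times A$
are the constant fields $v\in V$ along $A$. They are all $G$-invariant, and $S\times A\to Y$ is étale,
so $H^0(Y,T_Y)=V$. The flow of $v$ at time $1$ is the automorphism $\tau_v$ of $Y$ given by the class
of $v$ in $A$.

Pushing vector fields forward by $\varphi$ gives a $\CC$-linear automorphism $u$ of $V$, and passing to
flows gives $\varphi\tau_v\varphi^{-1}=\tau_{u(v)}$. As $\tau_v$ is the identity exactly when
$v\in\Lambda$, we have $u(\Lambda)=\Lambda$. Thus $u\in\Aut_0(A)$, and
\begin{equation}\label{eq:normal}
\varphi(a+y)=u(a)+\varphi(y)\qquad\text{for all } a\in A,\ y\in Y.
\end{equation}

\emph{Step 2: $\varphi$ preserves each fiber of $\pi$.}
By \eqref{eq:normal} the map $\pi\varphi$ is $A$-invariant, so Lemma \ref{lem:basic}(2) gives
$\pi\varphi=\alpha\pi$ for a morphism $\alpha:X\to X$. The same argument for $\varphi^{-1}$ shows that
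$\alpha$ is an automorphism. Again by \eqref{eq:normal}, $u$ maps the stabilizer of $y$ bijectively
onto that of $\varphi(y)$. Hence $e\circ\alpha=e$ by Lemma \ref{lem:basic}(1), and $\alpha$ is the
identity by Lemma \ref{lem:rigid}.

\medskip

\emph{Step 3: $\varphi$ is a translation.}
By Step 2 and Lemma \ref{lem:basic}(3), there is a morphism $h:Y^\circ\to A$ such that
$\varphi(y)=h(y)+y$ on $Y^\circ$. Since $A$ acts freely on $Y^\circ$, equation \eqref{eq:normal} becomes
\begin{equation}\label{eq:h}
h(a+y)-h(y)=u(a)-a.
\end{equation}
By Weil's theorem $h$ extends to $Y$, and by density both identities then hold for all $y\in Y$.

Now apply \eqref{eq:h} with $a=P$ and with $y$ a point fixed by $P$, which exists by Lemma
\ref{lem:basic}(1). We get $u(P)=P$, so $u=1$ by the choice of $P$. Equation \eqref{eq:h} then says
that $h$ is $A$-invariant, so $h$ factors through a morphism $X\to A$. As $X=(\PP^1)^d$ is simply
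connected and compact, this morphism lifts to $V$ and is constant. Thus $\varphi(y)=b+y$ for a fixed
$b\in A$.
\end{proof}

Theorem \ref{thm:infinite} and the case $d=2$ of Theorem \ref{thm:finite} together form the main
result of \cite{LM}. The case $d=1$ has the least possible dimension. Indeed, if $A$ acts faithfully
on a smooth projective variety of dimension at most $\dim A$, then the free orbit given by Lemma
\ref{lem:trace} is the whole variety. That variety is thus $A$ itself, and it has the automorphism
$-1$, which is not a translation.

\end{document}
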